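\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Ric}{\operatorname{Rc}^s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\lp}{\triangle_{(0)}}
\newcommand{\BG}{\mathcal{R}}

\begin{document}

\title[Jacobi fields and compactness]{Jacobi Fields and Compactness in subRiemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53C05}
\keywords{SubRiemannian geometry, Jacobi equation, Bochner formula, Bonnet-Myers theorem}

\begin{abstract}
We give short proofs of Hladky's subRiemannian Bonnet-Myers theorem and of his Bochner formula. Each is obtained by differentiating one inner product twice along the geodesics of the canonical connection, and neither depends on the other. The compactness proof uses no Laplacian, index lemma or cut locus, and no curvature tensor other than the one in the hypothesis. It also leads, without heat kernels, to a bound on the subRiemannian diameter that is smaller than the bound of Baudoin and Garofalo.
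\end{abstract}

\maketitle

\section{Introduction}

Myers' theorem \cite{Myers} has one of the shortest proofs in global Riemannian geometry. A minimizing geodesic is pushed in each direction of an orthonormal frame, and the second derivatives of the energy are added up. Its subRiemannian analogues have needed considerably more machinery.

Baudoin and Garofalo \cite{BG09,BG17} deduced compactness from a generalized curvature-dimension inequality by an analysis of the heat semigroup. Hladky \cite{Hladky} built a canonical connection for subRiemannian manifolds with a complement, proved a Bochner formula for it, and verified their inequality for strictly normal metrics with integrable vertical bundle. This led to his main global result: such a manifold is compact if its torsion is bounded and its Baudoin-Garofalo tensor is uniformly positive.

The simplest proofs known to us go through comparison theorems for the horizontal Laplacian of a Riemannian distance. Baudoin, Grong, Kuwada and Thalmaier \cite{BGKT}, working under a Yang-Mills condition, introduce a pair of mutually adjoint connections, compute the new torsion and curvature, and apply an index lemma for such pairs. Baudoin \cite{Baudoin} needs no Yang-Mills condition. He expresses the Levi-Civita curvature through Hladky's connection and converts the Riemannian index form term by term. Baudoin and Yang \cite{BY} derive the comparison theorem from Bochner formulas. These papers contain much besides compactness, and the last two treat more general foliations.

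In this paper we shall prove the compactness theorem directly. The point is that a minimizing curve beats every competitor, so we are free to push it along the geodesics of the \emph{canonical} connection, although it is not itself a geodesic of that connection. The second derivative of the energy then appears already written in the tensors of the hypothesis, and there is nothing to convert. The test fields are those of \cite{BGKT}. The computations that precede their use in \cite{BGKT,Baudoin} are replaced by the two-line Lemma~\ref{L:Jacobi}, and the comparison theory that follows it is not needed. The only global theorem that we quote for compactness is that of Hopf and Rinow.

Section 2 constructs the connection, and section 3 records its Jacobi equation. In section 4 we read off the Bochner formula from this equation, for every grading and with no normality assumption. Section 5, which does not use section 4, proves the Bonnet-Myers theorem. In section 6 we go beyond Hladky's statement and show that the same argument controls the subRiemannian diameter.

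\section{Complements and the Canonical Connection}

We use the terminology of \cite{Hladky}. The two lemmas of this section are due to Hladky, and we include proofs to keep the paper self-contained.

\begin{definition}
An sRC-manifold is a connected smooth manifold $M$ with a splitting $TM=HM\oplus VM$ into smooth bundles, called horizontal and vertical, and an inner product on $HM$. Given a further splitting
\[ TM=V^{(0)}\oplus\dots\oplus V^{(r)},\qquad V^{(0)}=HM,\quad \bigoplus_{j>0}V^{(j)}=VM, \]
a metric extension is a Riemannian metric $g=\ip{\cdot}{\cdot}$ that extends the inner product and makes the summands orthogonal. The splitting with $V^{(1)}=VM$ is the basic grading.
\end{definition}

The gradings of \cite{Hladky} also satisfy bracket conditions, which we shall not need. We write $A_j$ for the component of a vector $A$ in $V^{(j)}$, $n\geq1$ for the rank of $HM$, and $E_1,\dots,E_n$ for a horizontal orthonormal frame. The torsion of a connection is $\tor(A,B)=\nabla_AB-\nabla_BA-[A,B]$.

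\begin{lemma}\label{L:Connection}
There is exactly one metric connection $\nabla$ for which every $V^{(j)}$ is parallel and, for all $Y,Z\in V^{(j)}$ and $A\in TM$,
\begin{equation}\label{E:Axioms}
\tor(Y,Z)_j=0,\qquad \ip{\tor(A,Y)}{Z}=\ip{\tor(A,Z)}{Y}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bn$ be the Levi-Civita connection. For any metric connection, the tensor $K_AY=\nabla_AY-\bn_AY$ is skew-adjoint in $Y$, and $\tor(A,Y)=K_AY-K_YA$. Hence, for all vectors $A,Y,Z$,
\begin{equation}\label{E:K}
2\ip{K_AY}{Z}=\ip{\tor(A,Y)}{Z}-\ip{\tor(A,Z)}{Y}-\ip{\tor(Y,Z)}{A}.
\end{equation}
Let $Y,Z$ be sections of $V^{(j)}$. The stated conditions give $\tor(Y,Z)=[Y,Z]_j-[Y,Z]$, and so they force
\begin{equation}\label{E:Nabla}
\ip{\nabla_AY}{Z}=\ip{\bn_AY}{Z}+\tfrac12\ip{[Y,Z]}{A-A_j}.
\end{equation}
Conversely, the last term is tensorial and skew in $Y,Z$, so \eqref{E:Nabla} defines a metric connection on each $V^{(j)}$. Their direct sum has $\nabla_YZ=(\bn_YZ)_j$, whence $\tor(Y,Z)=[Y,Z]_j-[Y,Z]$. Comparing \eqref{E:K} with \eqref{E:Nabla} gives the remaining condition.
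\end{proof}

From now on $\nabla$ denotes this canonical connection.

\begin{definition}
The extension $g$ is strictly normal if $(\mathcal{L}_Ag)(Y,Z)=0$ for every $j$, all sections $Y,Z$ of $V^{(j)}$ and all vector fields $A$ orthogonal to $V^{(j)}$.
\end{definition}

\begin{lemma}\label{L:Torsion}
If $g$ is strictly normal for the basic grading and $VM$ is integrable, then
\begin{equation}\label{E:Torsion}
\tor(A,B)=\tor(A_0,B_0)\in VM\qquad\text{for all }A,B.
\end{equation}
The same holds with $\nabla_C\tor$ in place of $\tor$.
\end{lemma}

\begin{proof}
For $A,Y,Z$ as in the definition, metric compatibility and \eqref{E:Axioms} give $(\mathcal{L}_Ag)(Y,Z)=2\ip{\tor(A,Y)}{Z}$. Taking $j=0,1$ shows that $\tor(HM,VM)=0$. For vertical fields $\tor(Y,Z)=-[Y,Z]_0=0$, and for horizontal fields $\tor(Y,Z)=-[Y,Z]_1$. The last claim holds because the splitting is parallel.
\end{proof}

\section{Curvature and the Jacobi Equation}

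\begin{definition}
Let $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$. The subRiemannian Ricci curvature is $\Ric(A,B)=\sum_i\ip{R(A,E_i)E_i}{B}$. The Baudoin-Garofalo tensor is the symmetric tensor with
\[
\BG(A,A)=\Ric(A_0,A_0)+\sum_i\ip{(\nabla_{E_i}\tor)(A_0,E_i)}{A}+\frac14\sum_{i,k}\ip{\tor(E_i,E_k)}{A}^2 .
\]
For the basic grading, we say that $M$ has bounds $(\rho_1,\rho_2,\kappa)$ if $0\leq\kappa<\infty$ and, for all $A\in TM$,
\begin{equation}\label{E:Bounds}
\BG(A,A)\geq\rho_1|A_0|^2+\rho_2|A_1|^2,\qquad \sum_i|\tor(E_i,A_0)|^2\leq\kappa|A_0|^2 .
\end{equation}
\end{definition}

The torsion hypothesis in \cite{Hladky} is that $|\tor(X,Y)|^2\leq\kappa_{00}^1<\infty$ for horizontal unit vectors $X,Y$. It gives the second inequality with $\kappa=n\kappa^1_{00}$.

The operators $R(A,B)$ are skew-adjoint and preserve $HM$, so we always have $\Ric(A,B)=\Ric(A,B_0)$. The corresponding fact for the first argument is also known \cite{Hladky,Baudoin}.

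\begin{lemma}\label{L:Ricci}
If \eqref{E:Torsion} holds, then $\Ric(A,B)=\Ric(A_0,B_0)$.
\end{lemma}

\begin{proof}
The torsion is vertical, so coordinate vector fields satisfy $\nabla_AB_0=\nabla_BA_0$. Hence the cyclic sum of the tensor $R(A,B)C_0$ vanishes. For $U$ vertical and $X,Y$ horizontal this reads $R(U,X)Y+R(Y,U)X=0$. Pairing with $X$ gives $\ip{R(U,X)X}{Y}=0$.
\end{proof}

Our one tool is the classical Jacobi equation for a connection with torsion (see \cite[Chapter VIII]{KN}). We apply it transversally to a given curve, so that the Jacobi field is the velocity of the curve being varied.

\begin{lemma}\label{L:Jacobi}
Let $X$ be a vector field along a compact smooth arc $\gamma$, and write $X'=\nabla_tX$. For small $s$, let $s\mapsto\sigma(s,t)$ be the $\nabla$-geodesic with initial velocity $X(t)$, and set $S=\partial_s\sigma$, $W=\partial_t\sigma$. Then at $s=0$,
\begin{align*}
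\nabla_sW&=X'+\tor(X,W),\\
\nabla_s\nabla_sW&=R(X,W)X+(\nabla_X\tor)(X,W)+\tor(X,\nabla_sW).
\end{align*}
\end{lemma}

\begin{proof}
By the definition of torsion, $\nabla_sW=\nabla_tS+\tor(S,W)$ for all $s$. Apply $\nabla_s$, noting that $\nabla_sS=0$ and therefore $\nabla_s\nabla_tS=R(S,W)S$.
\end{proof}

\section{Closed Vector Fields and Bochner Formulae}

\begin{definition}
We set $\nabla^2\tau(A,B)=\nabla_A\nabla_B\tau-\nabla_{\nabla_AB}\tau$ and $\lp\tau=\sum_i\nabla^2\tau(E_i,E_i)$ for any tensor $\tau$. A vector field $F$ is closed if the $1$-form $\ip{F}{\cdot}$ is closed.
\end{definition}

\begin{theorem}[Hladky]\label{T:Bochner}
For any grading and metric extension, any closed vector field $F$ and any $j$,
\begin{align*}
\tfrac12\lp|F_j|^2=\Ric(F_j,F_0)+\sum_i\Big(&|\nabla_{E_i}F_j|^2+\ip{\nabla^2F_0(F_j,E_i)}{E_i}\\
&-2\ip{\nabla_{E_i}F}{\tor(E_i,F_j)}\\
&+\ip{F}{(\nabla_{E_i}\tor)(F_j,E_i)}\\
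&-\ip{F}{\tor(E_i,\tor(E_i,F_j))}\Big).
\end{align*}
\end{theorem}

\begin{proof}
Fix $p\in M$, a curve $\gamma$ with $\dot\gamma(0)=F_j(p)$, and a frame $E_i$ parallel along $\gamma$. Use Lemma~\ref{L:Jacobi} with $X=E_i$. Since $F$ is closed, $\partial_t\ip{F}{S}=\partial_s\ip{F}{W}$. Differentiating in $s$ gives
\[ \partial_t\ip{\nabla_SF}{S}=\partial_s^2\ip{F}{W}. \]
At $s=t=0$ we have $W=F_j$ and $X'=0$, so the product rule turns this into
\begin{align*}
\ip{\nabla^2F_0(F_j,E_i)}{E_i}={}&\ip{\nabla^2F(E_i,E_i)}{F_j}+2\ip{\nabla_{E_i}F}{\tor(E_i,F_j)}\\
&+\ip{F}{R(E_i,F_j)E_i+(\nabla_{E_i}\tor)(E_i,F_j)}\\
&+\ip{F}{\tor(E_i,\tor(E_i,F_j))}.
\end{align*}
Sum over $i$ and substitute into $\frac12\lp|F_j|^2=\ip{\lp F}{F_j}+\sum_i|\nabla_{E_i}F_j|^2$.
\end{proof}

\begin{remark}
The statement in the arXiv text of \cite{Hladky} has $\nabla^2F_j$ where we have $\nabla^2F_0$. This is a misprint, since the proof and the applications there use $\nabla^2F_0$. The gradient of $x^2y$ on the Euclidean plane, with $HM$ spanned by $\partial_x$ and $j=1$, shows that the correction is needed.
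\end{remark}

The curvature-dimension inequality now follows as in \cite{Hladky}. We record it, although we shall not use it.

\begin{corollary}
Assume \eqref{E:Torsion} and \eqref{E:Bounds}. Let $F$ be the gradient of $f\in C^\infty(M)$, and put $\Gamma^2_{(j)}=\frac12\lp|F_j|^2-F_j(\lp f)$. Then for all $\nu>0$,
\[ \Gamma^2_{(0)}+\nu\Gamma^2_{(1)}\geq\frac1n(\lp f)^2+\Big(\rho_1-\frac\kappa\nu\Big)|F_0|^2+\rho_2|F_1|^2 . \]
\end{corollary}

\begin{proof}
The terms $\ip{\nabla^2F_0(F_j,E_i)}{E_i}$ sum to $F_j(\lp f)$. The matrix $\nabla^2f(E_i,E_k)$ has trace $\lp f$ and skew part $-\frac12\ip{\tor(E_i,E_k)}{F}$. So Theorem~\ref{T:Bochner} and Lemma~\ref{L:Ricci} give $\Gamma^2_{(1)}=\sum_i|\nabla_{E_i}F_1|^2$ and
\[ \Gamma^2_{(0)}\geq\frac1n(\lp f)^2+\BG(F,F)-2\sum_i\ip{\nabla_{E_i}F_1}{\tor(E_i,F_0)}. \]
Now use $2\ip{u}{v}\leq\nu|u|^2+\nu^{-1}|v|^2$.
\end{proof}

\section{The Bonnet-Myers Theorem}

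We now work with the basic grading. For $\lambda>0$ let
\[ g^\lambda(A,B)=\ip{A_0}{B_0}+\lambda^2\ip{A_1}{B_1}, \]
and let $d_\lambda$ be the associated distance. Each $g^\lambda$ is $\nabla$-parallel, and is complete if $g$ is. Unmarked norms and inner products always refer to $g$.

\begin{theorem}\label{T:Myers}
Let $M$ be an sRC-manifold with $VM$ integrable, and let $g$ be a complete extension that is strictly normal for the basic grading. If $M$ has bounds $(\rho_1,\rho_2,\kappa)$ with $\rho_1,\rho_2>0$, then $M$ is compact and has finite fundamental group.
\end{theorem}

\begin{proof}
Fix $\lambda>0$. By the Hopf-Rinow theorem, any two points are joined by a minimizing $g^\lambda$-geodesic $\gamma\colon[0,1]\to M$, of length $\ell$ say. It minimizes the energy $e=\frac12\int_0^1g^\lambda(\dot\gamma,\dot\gamma)\,dt$ among curves with the same endpoints. Put $W=\dot\gamma$ and $A=W_0+\lambda^2W_1$, so that $g^\lambda(\cdot,W)=\ip{\cdot}{A}$.

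Let $X$ be a horizontal field along $\gamma$ vanishing at both ends, and vary $\gamma$ as in Lemma~\ref{L:Jacobi}. That lemma and \eqref{E:Torsion} give
\begin{equation}\label{E:Second}
\begin{split}
0\leq e''(0)&=\int_0^1\Big(g^\lambda(\nabla_sW,\nabla_sW)+\ip{\nabla_s\nabla_sW}{A}\Big)dt\\
&=\int_0^1\Big(|X'|^2+\ip{\tor(X,X')}{A}+\lambda^2|\tor(X,W_0)|^2\\
&\qquad\qquad-\ip{R(W,X)X+(\nabla_X\tor)(W_0,X)}{A}\Big)dt .
\end{split}
\end{equation}

Define a skew-adjoint operator $J$ on $HM$ along $\gamma$ by $\ip{JY}{Z}=\ip{\tor(Y,Z)}{A}$. The linear equation $E'=-\frac12JE$ preserves inner products, so it has a horizontal orthonormal frame of solutions $E_i$. Take $X=\phi E_i$ with $\phi=\sqrt2\sin\pi t$. Then $X'=\phi'E_i-\frac12\phi JE_i$, and
\[ |X'|^2+\ip{\tor(X,X')}{A}=(\phi')^2-\tfrac14\phi^2|JE_i|^2 . \]
Now sum \eqref{E:Second} over $i$. We have $\sum_i|JE_i|^2=\sum_{i,k}\ip{\tor(E_i,E_k)}{A}^2$, and $\Ric(W,A)=\Ric(A_0,A_0)$ by Lemma~\ref{L:Ricci}. So the three terms of $\BG$ appear, and
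\[ 0\leq n\pi^2+\int_0^1\phi^2\Big(\lambda^2\sum_i|\tor(E_i,W_0)|^2-\BG(A,A)\Big)dt . \]
Insert the bounds \eqref{E:Bounds} and $|A_1|^2=\lambda^2(\ell^2-|W_0|^2)$. Since $\int_0^1\phi^2\,dt=1$, we obtain
\begin{equation}\label{E:Key}
\rho_2\lambda^2\ell^2\leq n\pi^2+\big((\kappa+\rho_2)\lambda^2-\rho_1\big)\int_0^1\phi^2|W_0|^2\,dt .
\end{equation}

The last term vanishes when $\lambda$ equals $\lambda_0=\sqrt{\rho_1/(\kappa+\rho_2)}$. Thus
\begin{equation}\label{E:Diam}
\operatorname{diam}(M,d_{\lambda_0})\leq\frac{\pi}{\lambda_0}\sqrt{\frac{n}{\rho_2}},
\end{equation}
and $M$ is compact by Hopf-Rinow. The universal cover inherits the hypotheses, so it too is compact and $\pi_1(M)$ is finite.
\end{proof}

\begin{remark}
Theorem~\ref{T:Myers} contains the theorem that closes section 4 of \cite{Hladky}. Finiteness of the fundamental group is obtained in that paper for $\dim VM=1$. Connectedness and completeness are not listed in Hladky's statement, but they must be understood, because the other hypotheses pass to open subsets and to disjoint unions of copies of $M$. Completeness enters his proof through functions $h_k\in C_c^\infty(M)$ with $h_k\to1$ pointwise and $\|dh_k\|_\infty\to0$. Their existence implies our assumption: if $h_k(p)>\frac12$ and $\|dh_k\|_\infty<\frac1{2L}$, then the closed ball of radius $L$ about $p$ lies in the compact support of $h_k$.
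\end{remark}

\begin{remark}
The expression in \eqref{E:Second} agrees with the horizontal index form of \cite{BGKT,Baudoin}. The frame $E_i$ comes from \cite{BGKT}, where \eqref{E:Diam} is obtained in the Yang-Mills case. What is different here is the way \eqref{E:Second} is reached. The Levi-Civita curvature of $g^\lambda$ never appears, and even the geodesic equation of $\gamma$ is never written down.
\end{remark}

\section{Comparison with the subRiemannian distance}

Let $d_{cc}(x,y)$ be the infimum of the lengths of horizontal curves from $x$ to $y$. Since $d_\lambda\leq d_{cc}$, the estimate \eqref{E:Diam} does not bound $d_{cc}$, and Hladky points to this as an advantage of the heat kernel method over Riemannian approximation. In the settings of \cite{BG17,BKW}, that method gives
\begin{equation}\label{E:BG}
\operatorname{diam}(M,d_{cc})\leq2\sqrt3\,\pi\sqrt{\Big(1+\frac{\kappa}{\rho_2}\Big)\Big(1+\frac{3\kappa}{2\rho_2}\Big)\frac{n}{\rho_1}} .
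\end{equation}
So far, however, we have used \eqref{E:Key} for only one value of $\lambda$. Using all $\lambda\geq\lambda_0$ gives a bound that is smaller than \eqref{E:BG} for every choice of the constants. The penalized minimization in the proof is a standard device, familiar from Ekeland's variational principle \cite{Ekeland}.

\begin{theorem}\label{T:Diameter}
Under the hypotheses of Theorem~\ref{T:Myers},
\[ \operatorname{diam}(M,d_{cc})\leq2\sqrt2\,\pi\Big(1+\frac{\kappa}{\rho_2}\Big)\sqrt{\frac{n}{\rho_1}} . \]
\end{theorem}

We make two observations before the proof. First, $\BG(U,U)>0$ for every vertical $U\neq0$, so the vectors $\tor(E_i,E_k)=-[E_i,E_k]_1$ span $VM$. Thus $HM$ is bracket generating. The Chow-Rashevskii theorem \cite[Chapter 2]{Montgomery} states that, for a bracket generating distribution on a connected manifold, $d_{cc}$ is finite and induces the manifold topology.

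Second, if $W$ is the velocity of a $g^\lambda$-geodesic, then $h=|W_0|$ is constant. Indeed, apply \eqref{E:K} to the metric $g^\lambda$ with $A=Y=W$ and $Z=W_0$. As $\tor(W,W_0)=0$, we get $\ip{\nabla_tW}{W_0}=0$. With $c=n\pi^2/\rho_2$ and $m=1+\kappa/\rho_2$, the inequality \eqref{E:Key} therefore reads
\begin{equation}\label{E:Key2}
\ell^2\leq c\lambda^{-2}+m\big(1-\lambda_0^2\lambda^{-2}\big)h^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:Diameter}]
Fix $x,y\in M$ and $a>0$. For $\lambda\geq\lambda_0$ set
\[ \mu(\lambda)=\min_{z\in M}\big(d_{cc}(x,z)+a\lambda\,d_\lambda(z,y)^2\big). \]
By compactness the minimum is attained at some point $z_\lambda$. Join $z_\lambda$ to $y$ by a minimizing $g^\lambda$-geodesic on $[0,1]$, with $W$, $\ell$ and $h$ as above.

Move $z_\lambda$ for a time $s>0$ along a smooth horizontal curve with initial velocity $W_0(0)$. Its $d_{cc}$-distance from $x$ grows by at most $hs+o(s)$. By the first variation of energy, its squared $d_\lambda$-distance from $y$ becomes at most $\ell^2-2h^2s+o(s)$. Minimality gives $h-2a\lambda h^2\geq0$, that is, $h\leq1/(2a\lambda)$. By \eqref{E:Key2},
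\begin{equation}\label{E:q}
d_\lambda(z_\lambda,y)^2\leq q(\lambda):=c\lambda^{-2}+\frac{m}{4a^2}\big(\lambda^{-2}-\lambda_0^2\lambda^{-4}\big).
\end{equation}

For $\eta\geq\lambda$ we have $d_\lambda\leq d_\eta\leq(\eta/\lambda)d_\lambda$. Using $z_\lambda$ as a competitor for $\mu(\eta)$, we find
\[ 0\leq\mu(\eta)-\mu(\lambda)\leq a(\eta^3-\lambda^3)\lambda^{-2}q(\lambda). \]
So $\mu$ is locally Lipschitz and $\mu'\leq3aq$ almost everywhere. Taking $z=x$ and using \eqref{E:Diam} gives $\mu(\lambda_0)\leq ac/\lambda_0$. Hence
\[ d_{cc}(x,z_\lambda)\leq\mu(\lambda)\leq\frac{ac}{\lambda_0}+3a\int_{\lambda_0}^\infty q(\eta)\,d\eta=\frac1{\lambda_0}\Big(4ac+\frac{m}{2a}\Big). \]
As $\lambda\to\infty$, \eqref{E:q} and $d_{\lambda_0}\leq d_\lambda$ show that $z_\lambda\to y$. The same bound therefore holds for $d_{cc}(x,y)$. For $a=\sqrt{m/(8c)}$ it equals $2\sqrt{2mc}/\lambda_0=2\sqrt2\,\pi m\sqrt{n/\rho_1}$.
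\end{proof}

We do not claim that this constant is optimal. When $VM=0$ and $\kappa=0$, the distances $d_{cc}$ and $d_{\lambda_0}$ coincide, and \eqref{E:Diam} is already better by the factor $2\sqrt2$.

\end{document}
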